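\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\newcommand{\crn}{\operatorname{cr}}
\newcommand{\Kt}{\widetilde{\mathbb K}_5^3}
\newcommand{\Kf}{\widetilde{\mathbb K}_5^5}

\newcommand{\commonpart}{
\coordinate (v1) at (0,1); \coordinate (v2) at (-1,0); \coordinate (v3) at (1,0);
\coordinate (v4) at (-1,-1.6); \coordinate (v5) at (1,-1.6);
\draw (v1)--(v2)--(v3)--(v1) (v2)--(v4)--(v5)--(v3) (v1)--(v4);
\draw[rounded corners=8pt] (v2)--(-1,1.3)--(1.8,2.3)--(1.8,-1)--(v5);
\draw[rounded corners=8pt] (v3)--(1,1.3)--(-1.8,2.3)--(-1.8,-1)--(v4);}
\newcommand{\vertexlabels}{\foreach \i in {1,...,5}
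\node[circle,draw,fill=white,inner sep=1pt] at (v\i) {\scriptsize\i};}

\title{Non-Convex Drawings of the Complete Graph:\\ A Short Proof of Suboptimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arroyo, McQuillan, Richter, and Salazar gave a local condition for a drawing of $K_n$ to be suboptimal: some $K_5$ is non-convex, and it is the only non-convex $K_5$ in each $K_7$ that contains it. Depending on the type of this $K_5$ and the parity of $n$, they save $2$, $4$, or $5$ crossings.

We give a short, elementary proof of their theorem with the same three bounds. The idea is to reroute two edges of the $K_5$ together. Each remaining vertex pays for at least one of the two reroutings, so there is no need to know how these vertices are distributed. The same argument treats both non-convex drawings of $K_5$, and one further rerouting gives the bound $5$.
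\end{abstract}

\section{Introduction}

All drawings here are in the sphere and are \emph{good}: two edges have at most one common point, which is either a common end or a crossing. We identify vertices and edges with their images and write $\crn(D)$ for the number of crossing pairs of edges in $D$. A triangle (that is, a 3-cycle) is drawn as a simple closed curve, and its \emph{sides} are the two closed discs it bounds.

\begin{definition}[\cite{amrs}]
In a drawing of a complete graph, a side of a triangle is \emph{convex} if it contains every edge whose two ends it contains. The drawing is \emph{convex} if each triangle has a convex side.
\end{definition}

When we call a $K_5$ in a larger drawing convex, we refer to the drawing of that $K_5$ alone. The two non-convex drawings of $K_5$ are $\Kt$ and $\Kf$, shown in Figure~\ref{fg:two}. Writing $e\times f$ for ``$e$ crosses $f$'', their crossings are
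\begin{equation}\label{eq:list}
\begin{array}{ll}
\Kt: & 14\times23,\quad 25\times34,\quad 15\times23;\\[2pt]
\Kf: & 14\times23,\quad 25\times34,\quad 15\times23,\quad 15\times24,\quad 15\times34.
\end{array}
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\commonpart
\draw[very thick] (v1)--(v5);
\vertexlabels
\begin{scope}[xshift=6.5cm]
\commonpart
\draw[very thick,rounded corners=5pt]
 (v1)--(-0.8,-0.4)--(-2.3,-0.4)--(-2.3,-2.2)--(0.2,-2.2)--(v5);
\vertexlabels
\end{scope}
\end{tikzpicture}
\caption{$\Kt$ (left) and $\Kf$ (right) differ only in the edge $15$.}\label{fg:two}
\end{figure}

Convex drawings were introduced by Arroyo, McQuillan, Richter, and Salazar \cite{amrs} in connection with the Harary--Hill conjecture on $\crn(K_n)$. That conjecture has recently been proved by polynomial methods \cite{openai}; see the expositions of Balko \cite{balko} and Salazar \cite{salazar}. We make no use of it. Our subject is Theorem~5.1 of \cite{amrs}, restated as Theorem~\ref{th:main} below, which says that a suitably isolated non-convex $K_5$ always allows the number of crossings to be reduced.

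The only earlier proof we know is the one in \cite{amrs}. For each of the two types of $K_5$, it locates all the other vertices and lists the possible routings of their edges to the $K_5$. It then chooses an edge to reroute by comparing the numbers of vertices in two regions. For $\Kf$, it also verifies by cases that the new drawing satisfies the hypothesis of the theorem again.

The three reroutings we use all occur in \cite{amrs}, as does the idea of turning $\Kf$ into $\Kt$. What is new is that we perform two of them together, and that we check only three simple conditions for each. These conditions survive the other reroutings, so convexity is never re-examined after a redrawing.

Section~\ref{sec:convex} contains two facts about convex drawings of $K_5$. Section~\ref{sec:move} describes the rerouting, and Section~\ref{sec:main} proves the theorem. Besides the drawings of $K_4$ and the three-crossing drawing of $K_6$, the only outside fact we need is that \emph{every good drawing of $K_5$ has an odd number of crossings} (Kleitman \cite{kleitman}).

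\section{Convex drawings of $K_5$}\label{sec:convex}

We name a complete subgraph by listing its vertices. A $K_4$ is either \emph{plane} or \emph{crossing}, and in the latter case it has exactly one crossing. Two vertices not in a triangle $T$ are on opposite sides of $T$ if and only if the edge joining them crosses $T$ an odd number of times.

The following is taken from \cite[Observation 2.1 and Corollary 2.6]{amrs}.

\begin{observation}\label{obs:sides}
Let $T$ be a triangle. If $T+p$ is a crossing $K_4$, then the side of $T$ containing $p$ is not convex. Hence, if $T+p$ and $T+q$ are both crossing and $p,q$ are on opposite sides of $T$, then the $K_5$ $T+p+q$ is not convex.
\end{observation}

\begin{proof}
Some edge from $p$ to a vertex of $T$ crosses $T$, and so it leaves the side that contains both of its ends.
\end{proof}

Arguments like the next one are used repeatedly in \cite[Section 5]{amrs}.

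\begin{lemma}\label{lm:fifth}
Suppose that $abcdx$ is a convex $K_5$, that $ab\times cd$, and that $x$ is in the side of $abc$ not containing $d$. Then $abcx$ is plane and $xd\times ab$.
\end{lemma}

\begin{proof}
The edges $ab$ and $cd$ lie in one of the discs bounded by the 4-cycle $acbd$. Each triangle of $abcd$ has one side contained in this disc, which we call its inner side. Its other side contains the fourth vertex, so by Observation~\ref{obs:sides} it is the inner side that is convex in the $K_5$.

Since $x$ is in the inner side of $abc$, the $K_4$ $abcx$ is plane. The inner sides of $acd$ and $bcd$ cover the disc, so we may assume that $x$ is in the inner side of $acd$. This side then contains $xd$, and within it $ab$ separates $x$ from $d$.
\end{proof}

\section{Moving an edge past a vertex}\label{sec:move}

In this section, $D$ is any drawing of $K_n$. A side of a triangle is \emph{empty} if there is no vertex in its interior.

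\begin{observation}\label{obs:corner}
Let $\Delta$ be an empty side of a triangle $T$, and let $e$ be an edge with exactly one end $z$ in $T$. Then $e$ crosses $T$ if and only if it leaves $z$ inside $\Delta$, and in that case it runs through $\Delta$ from $z$ to the opposite edge of $T$. Two edges that do this from different vertices of $T$ cross each other in $\Delta$.
\end{observation}

\begin{proof}
The edge $e$ can cross $T$ only once, on the edge opposite $z$, and its other end is outside $\Delta$. For the last assertion, the ends of the two arcs in $\Delta$ alternate around $T$.
\end{proof}

\begin{definition}
The edge $ab$ is \emph{movable past} the vertex $c$ if:
\begin{enumerate}
\item[\rm(M1)] $abc$ has an empty side $\Delta$;
\item[\rm(M2)] no edge at $a$ crosses $bc$, and no edge at $b$ crosses $ac$; and
\item[\rm(M3)] no edge crosses both $ac$ and $bc$.
\end{enumerate}
To \emph{move $ab$ past $c$} is to redraw it close to the path $acb$, just outside $\Delta$.
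\end{definition}

This is a standard kind of rerouting; see \cite{aov} for more general edge flips. Note that movability depends only on the curve $abc$, the positions of the vertices, and the sets of edges that cross $ac$ and $bc$.

\begin{lemma}\label{lm:move}
Suppose that $ab$ is movable past $c$, and that exactly $k$ edges at $c$ cross $ab$. Moving $ab$ past $c$ gives a good drawing with $\crn(D)-\bigl(2k-(n-3)\bigr)$ crossings. The only pairs of edges that change from crossing to non-crossing, or the reverse, are the pairs $\{ab,cy\}$ with $y\notin\{a,b,c\}$, and all of these change.
\end{lemma}

\begin{proof}
An edge with no end in $abc$ crosses this triangle an even number of times. By (M3), it either misses the triangle or crosses $ab$ and exactly one of $ac,bc$. Thus it crosses the new $ab$ as often as the old. By (M2), no edge at $a$ or $b$ crosses the new $ab$. Each of the $n-3$ edges $cy$ crosses the new $ab$, once, precisely when it leaves $c$ outside $\Delta$. By Observation~\ref{obs:corner}, this is precisely when it did not cross the old $ab$.
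\end{proof}

Convexity provides (M3) once the other two conditions are known. The next lemma takes the place of \cite[Corollary 2.5]{amrs}.

\begin{lemma}\label{lm:M3}
Suppose that {\rm(M1)} and {\rm(M2)} hold and that an edge $xy$ crosses both $ac$ and $bc$. Then $abcxy$ is not convex.
\end{lemma}

\begin{proof}
Both $x$ and $y$ are outside $\Delta$, so $xy$ meets $\Delta$ in a single arc, which separates $c$ from $ab$ in $\Delta$. As $cx$ and $cy$ cannot cross $xy$, Observation~\ref{obs:corner} shows that they do not cross $ab$. Together with (M2), this makes $abcx$ and $abcy$ plane.

Now $acxy$ and $bcxy$ are crossing, and the $K_5$ has an odd number of crossings, so $abxy$ is crossing too. Thus each of $b$ and $c$ forms a crossing $K_4$ with the triangle $axy$. They are on opposite sides of it, because $bc$ crosses $xy$ but neither $ax$ nor $ay$. Observation~\ref{obs:sides} completes the proof.
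\end{proof}

\section{Suboptimality of drawings containing $\Kt$ or $\Kf$}\label{sec:main}

\begin{theorem}[{\cite[Theorem 5.1]{amrs}}]\label{th:main}
Let $D$ be a drawing of $K_n$, and let $J$ be a $K_5$ drawn in $D$ as $\Kt$ or $\Kf$. Assume that no $K_7$ containing $J$ contains a second non-convex $K_5$. Then $K_n$ has a drawing $D'$ with
\[
\crn(D)-\crn(D')\ \ge\
\begin{cases}
2&\text{if $J$ is $\Kt$,}\\
4&\text{if $J$ is $\Kf$,}\\
5&\text{if $J$ is $\Kf$ and $n$ is even.}
\end{cases}
\]
\end{theorem}

\noindent{\bf Proof.}
For $n=6$ the assumption says nothing, and we treat this case in (III). For $n\ne6$ it implies that every $K_5$ other than $J$ with at least three vertices in $J$ is convex. We use this without further comment.

Label $J$ as in \eqref{eq:list}, and let $X$ be the set of the other $n-5$ vertices. In both types, no edge of $J$ crosses $12$, $13$, $35$, or $45$. Also, $15$ crosses the triangle $234$ an odd number of times, so $1$ and $5$ are on opposite sides of $234$. These facts, and the list of crossings not involving $15$, are invariant under the relabelling $i\mapsto6-i$. For $\Kf$, the whole list is invariant.

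\bigskip\noindent{\sc (I) The bounds $2$ and $4$.}

\medskip
Let $\Sigma$ be the side of $234$ containing $1$.

\begin{claim}\label{cl:pay}
Let $x\in X$. Then $234x$ is plane. If $x\in\Sigma$, then $x5\times34$; otherwise, $x1\times23$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lm:fifth} with $(a,b,c,d)=(3,4,2,5)$ if $x\in\Sigma$, and with $(a,b,c,d)=(2,3,4,1)$ otherwise.
\end{proof}

\begin{claim}\label{cl:two}
The edge $23$ is movable past $1$, and the edge $34$ is movable past $5$.
\end{claim}

\begin{proof}
We prove the first assertion using only the invariant facts above and Claim~\ref{cl:pay}. The second then follows by relabelling.

\smallskip
(M1) Let $\Delta$ be the side of $123$ not containing $4$. Since $45$ does not cross $123$, we have $5\notin\Delta$. If $x\in X$ were in $\Delta$, then Lemma~\ref{lm:fifth} with $(a,b,c,d)=(2,3,1,4)$ would give $x4\times23$, contrary to Claim~\ref{cl:pay}.

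\smallskip
(M2) Suppose that an edge $zx$, with $z\in\{2,3\}$, crosses $12$ or $13$. Then $x\in X$. Let $\alpha$ be the arc of $14$ from $1$ to its crossing with $23$. By Observation~\ref{obs:corner}, $zx$ crosses $\alpha$. Since $\alpha\subseteq\Sigma$ and $234x$ is plane, $x$ is in $\Sigma$, and the edges $x2,x3,x4$ divide $\Sigma$ into three discs. Let $F$ be the one bounded by $z4x$.

The edge $14$ leaves $4$ outside $\Sigma$ and crosses the boundary of $F$ exactly once, namely on $zx$. Hence $1\in F$, whereas $5\notin F$. As $z4x1$ is crossing, Observation~\ref{obs:sides} shows that $z4x5$ is plane.

If $z=3$, this contradicts $x5\times34$. If $z=2$, consider the arc of $25$ from $2$ to its crossing with $34$. It misses $\alpha$, and so separates $\alpha$ from $4$ in $\Sigma$. The edge $2x$ meets $\alpha$ and cannot cross $25$, so this arc also separates $x$ from $4$ in $\Sigma$. Thus $x4\times25$, again a contradiction.

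\smallskip
(M3) An edge crossing both $12$ and $13$ is not in $J$, so it is excluded by Lemma~\ref{lm:M3}.
\end{proof}

Let $k_1$ be the number of edges at $1$ that cross $23$, and $k_5$ the number of edges at $5$ that cross $34$. Move $23$ past $1$. By Lemma~\ref{lm:move}, the pairs that change have the form $\{23,1y\}$, and none of them involves an edge of $345$. So $34$ is still movable past $5$, and $k_5$ is unchanged. Move $34$ past $5$. The two moves together save
\begin{equation}\label{eq:save}
2\bigl(k_1+k_5-(n-3)\bigr)
\end{equation}
crossings.

By Claim~\ref{cl:pay}, each $x\in X$ contributes at least $1$ to $k_1+k_5$. Let $m$ be the number that contribute $2$, that is, for which both $x1\times23$ and $x5\times34$. By \eqref{eq:list}, the edges of $J$ contribute $3$ in the case of $\Kt$ and $4$ in the case of $\Kf$. The saving \eqref{eq:save} is therefore $2+2m$ and $4+2m$, respectively.

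\bigskip\noindent{\sc (II) The bound $5$.}

\medskip
Suppose that $J$ is $\Kf$ and $n$ is even. By (I), we may assume that $m=0$. The vertices $2$ and $4$ are on opposite sides of $135$, and $|X|$ is odd. Applying $i\mapsto6-i$ if necessary, we may assume that at least $(n-4)/2$ vertices of $X$ are in the side of $135$ not containing $4$.

\begin{claim}
The edge $15$ is movable past $4$.
\end{claim}

\begin{proof}
Let $T$ be any of $134$, $135$, $235$, and let $x\in X$. By \eqref{eq:list}, the other two vertices of $J$ are on opposite sides of $T$, and each forms a crossing $K_4$ with $T$. One of them is on the side opposite $x$, so $T+x$ is plane by Observation~\ref{obs:sides}.

\smallskip
(M1) Let $\Delta$ be the side of $145$ not containing $3$. Since $23$ crosses $145$ twice, $2\notin\Delta$. If $x\in X$ were in $\Delta$, then Lemma~\ref{lm:fifth} with $(a,b,c,d)=(1,5,4,3)$ would give $x3\times15$. But $135x$ is plane.

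\smallskip
(M2) Suppose that $1x\times45$ or $5x\times14$. Then $x\in X$, and by Observation~\ref{obs:corner} this edge at $x$ crosses both $24$ and $34$. It is not $1x$, because $134x$ is plane. So $5x$ crosses $24$ and $34$, but not $23$, because $235x$ is plane. Hence $x$ is on the same side of $234$ as $5$, and Claim~\ref{cl:pay} gives $x1\times23$. This contradicts $m=0$.

\smallskip
(M3) An edge crossing both $14$ and $45$ is not in $J$, so it is excluded by Lemma~\ref{lm:M3}.
\end{proof}

By Lemma~\ref{lm:fifth} with $(a,b,c,d)=(1,5,3,4)$, at least $(n-4)/2$ vertices $x\in X$ satisfy $x4\times15$. Counting $24$ and $34$ as well, at least $n/2$ edges at $4$ cross $15$. So moving $15$ past $4$ saves at least $3$ crossings.

The pairs that change are $\{15,4y\}$ with $y\notin\{1,4,5\}$, and none of them involves $12$, $13$, $35$, or $45$. Thus Claim~\ref{cl:two} remains true in the new drawing. Moreover, $k_1$ is unchanged and $k_5$ has dropped by $1$. By \eqref{eq:save}, the two moves of (I) now save $2$ more crossings, for a total of at least $5$.

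\bigskip\noindent{\sc (III) The case $n=6$.}

\medskip
Since $K_6$ can be drawn with three crossings, it suffices to show that $\crn(D)\ge5$ if $J$ is $\Kt$, and $\crn(D)\ge8$ if $J$ is $\Kf$. No face in Figure~\ref{fg:two} is incident with four vertices, so at least two crossings involve the sixth vertex $x$. This settles $\Kt$.

For $\Kf$, suppose that exactly two crossings involve $x$. They belong to different $K_4$'s, so some vertex $j$ of $J$ is in one of these $K_4$'s and not in the other. As $J-j$ has one crossing, $D-j$ is a drawing of $K_5$ with exactly two crossings, which is impossible. Hence $\crn(D)\ge5+3$.\hfill$\blacksquare$

\bigskip
The second move in (I) also fills a small gap in the arXiv version of \cite{amrs}. In Case~2 for $\Kt$, only the edge corresponding to our $34$ is rerouted. In the notation used there, this saves exactly $r_1-r_2$ crossings, which is $1$ when $r_1=r_2+1$. The vertex-deletion argument given for raising the saving to $2$ does not cover that situation, since deleting a vertex may destroy the inequality $r_1>r_2$. We have not compared this step with the journal version.

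\section{Questions}

The proof uses less than the hypothesis of Theorem~\ref{th:main}. Among the $K_5$'s that meet $J$ in exactly three vertices, part (I) needs convexity only for those containing $123$ or $345$, and part (II) adds only those containing $145$. In each case the sole purpose is to establish (M3).

\begin{question}
Does the conclusion of Theorem~\ref{th:main} hold if we assume only that no $K_6$ containing $J$ contains a second non-convex $K_5$?
\end{question}

This would be a step towards the question, raised in \cite{amrs}, of whether all optimal drawings of $K_n$ are convex.

\begin{thebibliography}{9}

\bibitem{aov}
O.~Aichholzer, J.~Orthaber, and B.~Vogtenhuber, Separable drawings: extendability and crossing-free Hamiltonian cycles, arXiv:2410.09922, 2024.

\bibitem{amrs}
A.~Arroyo, D.~McQuillan, R.~B.~Richter, and G.~Salazar, Convex drawings of the complete graph: topology meets geometry, arXiv:1712.06380, 2017; \emph{Ars Math.\ Contemp.}\ 22 (2022). Numbered references are to the arXiv version.

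\bibitem{balko}
M.~Balko, Proof of the Harary--Hill conjecture: an exposition, arXiv:2610.34444, 2026.

\bibitem{kleitman}
D.~J.~Kleitman, A note on the parity of the number of crossings of a graph, \emph{J.~Combin.\ Theory Ser.~B} 21 (1976), 88--89.

\bibitem{openai}
OpenAI, The crossing number of complete graphs, preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{salazar}
G.~Salazar, The proof of the Harary--Hill conjecture: a detailed exposition and an extension to rotation systems, arXiv:2611.03515, 2026.

\end{thebibliography}

\end{document}
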